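# Linear Treedepth Bounds with Linearly Many Colors

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a *low-treedepth coloring*, any $q\le p$ colors induce a subgraph of treedepth at most $q$. Such colorings can require quadratically many colors on planar graphs, and on the order of $p^t$ colors on graphs of treewidth $t$. Kun, O'Brien, Pilipczuk, and Sullivan proposed weakening the treedepth guarantee in order to save colors. We prove that an arbitrarily small weakening brings the number of colors down to linear. For every $t$ and $\varepsilon>0$, every graph with no $K_t$ topological minor has a coloring with $O_{t,\varepsilon}(p)$ colors in which any $q\le p$ colors induce treedepth at most $(1+\varepsilon)q$. This covers planar graphs and all proper minor-closed classes. The same conclusion holds for graphs drawn with boundedly many crossings per edge. We also show that the theorem fails for $\varepsilon=0$, and that it does not extend to all classes of polynomial expansion.

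## 1 Introduction

Many algorithms for classes of bounded expansion begin by coloring the input so that every $p$ colors induce a subgraph of small treedepth [14]. They then solve the problem on each of these subgraphs and combine the answers. A coloring with $N$ colors produces $\binom Np$ subgraphs, and experiments identify $N$ as the bottleneck [15]. Kun, O'Brien, Pilipczuk, and Sullivan [12] therefore asked for colorings that use fewer colors than the standard *$p$-centered colorings*, at the price of a weaker bound on the treedepth. Their candidate was the *$p$-linear coloring*.

The size of $p$-centered colorings has since been studied closely. It is polynomial in $p$ for every proper minor-closed class [17] and for every class excluding a topological minor [3]. The best published bounds are $O(p^3\log p)$ for planar graphs [3] and $O(p^{t-1})$ for $K_t$-minor-free graphs [10]. Bounded-degree graphs need only $O(p)$ colors. However, planar graphs can need $\Omega(p^2\log p)$, and graphs of treewidth $t$ can need $\binom{p+t}{t}$ [3].

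The last lower bound also applies to $p$-linear colorings [3], so they save nothing on these graphs. Moreover, the treedepth of a graph with a linear coloring can be almost quadratic in the number of colors [11]. In the other direction, DeVos et al. [4] showed that $p+1$ colors suffice in minor-closed classes if one asks only for bounded *treewidth*. That gives no bound on the treedepth.

In this paper we relax the treedepth bound directly. We call a coloring *$(p,\varepsilon)$-relaxed* if any $q\le p$ colors induce treedepth at most $(1+\varepsilon)q$. Our main result, Theorem 3, is that **every graph excluding a fixed topological minor has a $(p,\varepsilon)$-relaxed coloring with $O(p)$ colors, for every fixed $\varepsilon>0$**. The number of subgraphs thus falls from $2^{\Theta(p\log p)}$ to $2^{O(p)}$, while their treedepth barely changes. The theorem is sharp in three respects.

1. The number of colors cannot be sublinear. Graphs of treewidth $t$ need more than $tp$ colors for any treedepth bound at all.
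2. The slack cannot be removed. For $\varepsilon=0$, graphs of treewidth $t$ need $\binom{p+t}t$ colors.
3. The hypothesis cannot be weakened to polynomial expansion, even if treedepth $p^2$ is allowed.

The proof controls one exponential potential for all sets of colors at once, in the spirit of Erdős and Selfridge [6]. This potential passes through tree decompositions at the cost of a constant factor. The main work concerns graphs on surfaces. We represent them by circle packings and color them by minimizing a weighted sum over all vertex sets. The induction on scales is inspired by Peled's proof that site percolation on circle packings has a subcritical phase [16]. For bounded treewidth our proof gives a linear-time greedy algorithm. In general it proves only existence.

## 2 Definitions and Background

This section fixes notation and states the two structural results that we use.

### 2.1 Graph Terminology

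Graphs are finite and simple, and $[N]=\{1,\dots,N\}$. Colorings are vertex colorings and are not assumed to be proper. In a tree decomposition, an *adhesion set* is the intersection of two adjacent bags, and the *adhesion* is the largest size of such a set. The *torso* of a bag is the subgraph it induces after every adhesion set has been made a clique.

### 2.2 Treedepth and $p$-Centered Colorings

The *treedepth* $\operatorname{td}(G)$ is the least number of levels in a rooted forest on $V(G)$ in which every edge of $G$ joins a vertex to one of its descendants. It does not increase under taking minors. The path on $2^d$ vertices, the complete binary tree with $d+1$ levels, and $K_{d+1}$ all have treedepth $d+1$.

A coloring is *$p$-centered* if every connected subgraph receives more than $p$ colors or has a color that appears exactly once. This is the convention of [3], which differs by one from that of [12]. In such a coloring, any $q\le p$ colors induce treedepth at most $q$.

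Fix a linear order on $V(G)$, and let $v\in S\subseteq V(G)$. A vertex $u$ is an *ancestor of $v$ in $S$* if $G[S]$ contains a $vu$-path whose largest vertex is $u$. We write $h_S(v)$ for the number of these ancestors, including $v$ itself. Recursively removing the largest vertex of each component of $G[S]$ gives a forest in which $v$ has depth $h_S(v)$. Hence
$$\operatorname{td}(G[S])\le\max_{v\in S}h_S(v).$$
Given a coloring $\phi$ and a set $B$ of colors, we abbreviate $h_{\phi^{-1}(B)}$ to $h_B$.

### 2.3 Structure Theorems

**Definition 1.** A graph is *$s$-nearly embeddable* if it is a union $G_0\cup G_1\cup\dots\cup G_m$ with $m\le s$ such that the following hold.

- $G_0$ is embedded in a closed surface of Euler genus at most $s$.
- The surface contains disjoint closed disks $\Delta_1,\dots,\Delta_m$. Each $\Delta_i$ meets $G_0$ only in vertices $z_{i,1},\dots,z_{i,n_i}$, which lie on its boundary in this order.
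- The graphs $G_1,\dots,G_m$ are disjoint, and $V(G_i)\cap V(G_0)=\{z_{i,1},\dots,z_{i,n_i}\}$.
- Each $G_i$ with $i\ge1$ has a path decomposition $V_{i,1},\dots,V_{i,n_i}$ with $z_{i,j}\in V_{i,j}$ and $|V_{i,j}|\le s$.

**Proposition 1 (Grohe and Marx [9], with Robertson and Seymour [18]).** *For every $t$ there is an $s\ge1$ such that every graph with no $K_t$ topological minor has a tree decomposition of adhesion at most $s$ with the following property. After the deletion of at most $s$ vertices, each torso has maximum degree at most $s$ or is $s$-nearly embeddable.*

**Proposition 2 (circle packing theorem [2, 13, 19]).** *Consider a simplicial triangulation of a closed surface of negative Euler characteristic. The surface has a metric of constant curvature $-1$ and closed geodesic disks $O_v$, one for each vertex $v$, whose interiors are embedded and pairwise disjoint. Disks of adjacent vertices touch, and the touching points appear around $O_v$ in the cyclic order of the edges at $v$.*

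## 3 Relaxed Colorings and Subcritical Graphs

**Definition 2.** A coloring is *$(p,\varepsilon)$-relaxed* if, for every $q\le p$, any $q$ colors induce a subgraph of treedepth at most $(1+\varepsilon)q$.

We obtain these colorings from a stronger property that is better suited to induction. Informally, it says that a randomly chosen small set of colors behaves like subcritical percolation: the depth of each vertex has an exponential tail. The distribution of the random set is prescribed first, and the coloring may depend on it.

**Definition 3.** Let $c\ge1$. A graph $G$ is *$c$-subcritical* if $V(G)$ has a linear order with the following property. Let $N$ be a positive integer. Let $\mu$ assign nonnegative weights, of total $\|\mu\|$, to the nonempty sets $B\subseteq[N]$ with $|B|\le N/c$. Then there is a coloring $\phi:V(G)\to[N]$ such that every vertex $v$ satisfies
$$\sum_{B\ni\phi(v)}\mu(B)\left(\frac{N}{c|B|}\right)^{h_B(v)}\le\|\mu\|.\tag{1}$$

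The base of each power in (1) is at least $1$. The property is therefore inherited by subgraphs. It is also preserved when $c$ increases. A single vertex is $1$-subcritical, because the average of the left side of (1) over its $N$ possible colors is $\|\mu\|$.

**Lemma 1.** *Let $G$ be $c$-subcritical and let $N>cp$. Then $G$ has a coloring with $N$ colors in which any $q\le p$ colors induce treedepth at most*
$$\left(1+\frac{\log(2ec)}{\log(N/(cp))}\right)q.$$
*In particular, $G$ has a $(p,\varepsilon)$-relaxed coloring with $\lceil c(2ec)^{1/\varepsilon}p\rceil$ colors.*

*Proof.* Set $\mu(B)=2^{-|B|}\binom N{|B|}^{-1}$ for $1\le|B|\le p$, and $\mu(B)=0$ otherwise. Then $\|\mu\|\le1$. Take a coloring satisfying (1). Let $|B|=q\le p$ and $\lambda=N/(cq)$. For each $v$ with $\phi(v)\in B$, the single term of (1) indexed by $B$ gives
$$\lambda^{h_B(v)}\le2^q\binom Nq\le(2eN/q)^q=(2ec\lambda)^q.$$
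Take logarithms and use $\lambda\ge N/(cp)>1$. ∎

## 4 Lower Bounds

We first show that some slack is necessary. The corresponding bound for $p$-centered and $p$-linear colorings is due to Dębski et al. [3]. The recursion below is adapted from Grohe et al. [8].

**Lemma 2.** *For all $p,t\ge1$, some graph of treewidth at most $t$ needs $\binom{p+t}t$ colors in every $(p,0)$-relaxed coloring.*

*Proof.* We define ordered graphs $H_{p,t}$. Let $H_{0,t}$ and $H_{p,0}$ be single vertices. Otherwise $H_{p,t}$ consists of $H_{p-1,t}$ followed by $H_{p,t-1}$, with the last vertex of the former adjacent to all of the latter. It has $n=\binom{p+t}t$ vertices, which we number $1,\dots,n$. Induction gives two properties.

(a) Any two vertices $i<j$ are joined by an increasing path with at most $p$ edges.

(b) For each $j$, at most $t$ vertices $i<j$ have a neighbor in $\{j,\dots,n\}$.

Let $T$ be the complete $(n^n+1)$-ary tree with depths $1,\dots,n$. Define $G$ on $V(T)$ by joining each vertex of depth $i$ to its descendants of depth $j$ whenever $ij\in E(H_{p,t})$. Give each vertex of depth $j$ a bag containing itself and its ancestors at the depths described in (b). This is a tree decomposition of width at most $t$.

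Color $G$ with fewer than $n$ colors. Every vertex roots a complete binary subtree of $T$, reaching depth $n$, on which the color depends only on the depth. This follows by induction from the leaves, since two children must produce the same sequence of colors.

In the subtree obtained at the root, two depths $i<j$ have the same color. By (a), there is a path $i=i_0<\dots<i_m=j$ with $m\le p$. The vertices of the subtree at these depths use at most $m$ colors. In $G$ they contain a complete binary tree with $m+1$ levels, so the coloring is not $(p,0)$-relaxed. ∎

The next bound follows from a standard construction.

**Lemma 3.** *For all $p,t,d\ge1$, some graph of treewidth at most $t$ has no coloring with $tp$ colors in which any $p$ colors induce treedepth at most $d$.*

*Proof.* Merge the colors into $t$ groups of size $p$. It suffices to find a graph $J_t$ in which every $t$-coloring has a monochromatic path on $2^d$ vertices. Let $J_0$ be a single vertex, which has no $0$-coloring. Build $J_t$ from a root in $2^d$ rounds. In each round, join every vertex of the newest generation to all vertices of its own new copy of $J_{t-1}$. The treewidth is at most $t$.

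If some copy misses a color, we are done by induction. Otherwise we can descend through all the generations in the color of the root. ∎

A class has *polynomial expansion* if its minors with branch sets of radius at most $\rho$ have average degree bounded by a polynomial in $\rho$. Such classes can require superpolynomially many colors in $p$-centered colorings [5]. We show that they also escape our theorem.

**Lemma 4.** *There are graphs $G_1,G_2,\dots$ forming a class of polynomial expansion with the following property. For every $C\ge1$ and all sufficiently large $p$, every coloring of $G_p$ with at most $Cp$ colors has a set of at most $p$ colors inducing treedepth greater than $p^2$.*

*Proof.* Let $r=\lceil p^{3/4}\rceil$ and take $n=r^3$ vertices, called *hubs*. For each pair $u,w$ of hubs, add a tree rooted at $u$ with $r$ further levels, in which every internal vertex has $2^{p^2}$ children. Join each set of siblings into a path, and join all leaves to $w$. This defines $G_p$.

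Order the vertices from largest to smallest by listing the hubs first and then the trees level by level, with siblings in path order. Count the larger vertices that a vertex $v$ reaches by paths of length at most $\rho$ whose internal vertices are smaller than $v$.

- If $v$ is not a hub, there are at most three: its parent, one sibling, and $w$.
- If $v$ is a hub, there are none unless $\rho>r$, and then there are at most $n\le\rho^3$.

So the strong coloring numbers are polynomially bounded, which implies polynomial expansion [20].

Suppose that a coloring with at most $Cp$ colors contradicts the lemma. Then each sibling path uses more than $p$ colors. Put each color into a set $B$ independently with probability $\eta=1/(2C)$, and let $L=\lfloor p/r\rfloor$.

Descend one of the trees. At each step, expose $L$ previously unexposed colors among the children, and move to a child whose color is in $B$. There are always enough unexposed colors, since $rL\le p$. The descent fails with probability at most $r(1-\eta)^L$.

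Thus, with probability $1-o(1)$, all $\binom n2$ descents succeed and $|B|\le p$. With probability at least $\eta/2$, at least $\eta n/2$ hubs have colors in $B$. For large $p$ these events can occur together. Then $B$ induces a graph containing a subdivided clique of order at least $\eta n/2>p^2$, a contradiction. ∎

## 5 Upper Bounds from Tree Decompositions

In this section we show that subcriticality passes from the torsos of a tree decomposition to the whole graph. This already settles bounded treewidth.

**Theorem 1.** *Every graph of treewidth at most $t$ is $(t+1)$-subcritical. In particular, it has a coloring with $2(t+1)p$ colors in which any $q\le p$ colors induce treedepth at most $q\log_2(4e(t+1))$.*

For $t\ge1$, Lemma 3 shows that this number of colors is optimal up to an absolute constant factor.

For a node $x$ of a rooted tree decomposition, let $A_x$ be the adhesion set between $x$ and its parent. At the root, let $A_x=\emptyset$. Let $Z_x$ be the rest of the bag of $x$. The sets $Z_x$ partition the vertex set.

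**Lemma 5.** *Suppose that $G$ has a rooted tree decomposition of adhesion at most $s$ in which, for each node $x$, the subgraph of the torso induced by $Z_x$ is $c$-subcritical. Then $G$ is $(s+1)c$-subcritical.*

*Proof.* We may assume that the adhesion sets are cliques. Order each $Z_x$ as in Definition 3. Concatenate these orders so that the vertices of $Z_x$ are larger than those of $Z_y$ whenever $y$ is a proper descendant of $x$.

For $v\in S\cap Z_x$, let $h^x_S(v)$ count the ancestors of $v$ within $G[S\cap Z_x]$. Define recursively
$$\hat h_S(v)=h^x_S(v)+\max_{u\in A_x\cap S}\hat h_S(u),$$
where an empty maximum is $0$. We claim that $h_S(v)\le\hat h_S(v)$.

Let $y$ be an ancestor of $v$ in $S$, witnessed by a path $P$. If $P$ avoids $A_x$, it stays in the sets $Z_{x'}$ of $x$ and its descendants, so $y\in Z_x$. Shortcutting $P$ across adhesion cliques shows that $y$ is counted by $h^x_S(v)$. If $P$ meets $A_x$, then $y$ is an ancestor of the smallest vertex of the clique $A_x\cap S$. The claim follows by induction from the root.

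Now fix $N$ and $\mu$, and put $\lambda_B=N/((s+1)c|B|)\ge1$. We color the sets $Z_x$ from the root down, maintaining for each colored vertex $v$ that
$$\sum_{B\ni\phi(v)}\mu(B)\lambda_B^{\hat h_B(v)}\le\|\mu\|.\tag{2}$$
When we reach $x$, the numbers $\hat h_B(u)$ for $u\in A_x$ are already determined. Set
$$\mu_x(B)=\mu(B)\Bigg(1+\sum_{u\in A_x:\ \phi(u)\in B}\lambda_B^{\hat h_B(u)}\Bigg).$$
By (2), $\|\mu_x\|\le(s+1)\|\mu\|$. Color $Z_x$ by applying Definition 3 to $\mu_x$. For $v\in Z_x$ we have $h^x_B(v)\ge1$, and so
$$\sum_{B\ni\phi(v)}\mu(B)\lambda_B^{\hat h_B(v)}\le\sum_{B\ni\phi(v)}\mu_x(B)\lambda_B^{h^x_B(v)}\le\frac{\|\mu_x\|}{s+1}\le\|\mu\|.$$
Hence (2) holds throughout, and it implies (1). ∎

**Corollary 1.** *If $|A|\le s$ and $G-A$ is $c$-subcritical, then $G$ is $(s+1)c$-subcritical.*

*Proof.* Write $A=\{a_1,\dots,a_m\}$. Apply Lemma 5 to the path of bags $\{a_1\},\{a_1,a_2\},\dots,A,V(G)$, rooted at its first bag. ∎

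*Proof of Theorem 1.* The graph has a rooted tree decomposition with $|Z_x|\le1$ and $|A_x|\le t$ for all $x$. Apply Lemma 5 with $c=1$, and then Lemma 1. ∎

Here the coloring is greedy. Each vertex takes the color minimizing the left side of (2), and stores one number for each set of at most $p$ colors. For fixed $t$ and $N=O(p)$, this takes $2^{O(p)}|V(G)|$ time.

## 6 Upper Bounds on Graphs of Bounded Degree

Dębski et al. [3] found $p$-centered colorings of size $O(p)$ for bounded-degree graphs. To apply Lemma 5, we need the following weighted counterpart.

**Lemma 6.** *Every graph of maximum degree at most $\Delta$, where $\Delta\ge1$, is $20\Delta^4$-subcritical.*

*Proof.* Use any order, and color the vertices independently and uniformly from $[N]$. For each vertex set $X$ inducing a connected subgraph, let
$$Y_X=\sum_{B\supseteq\phi(X)}\mu(B)\,(N/|B|)^{|X|}.$$
Its expectation is $\|\mu\|$. By Markov's inequality, the event $E_X$ that $Y_X>(10\Delta^2)^{|X|}\|\mu\|$ has probability at most $(10\Delta^2)^{-|X|}$. This event depends only on the colors in $X$.

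A vertex $v$ lies in at most $\Delta^{2m}$ connected sets of size $m$, since each is the vertex set of a walk of length $2m-2$ from $v$. Put $z_X=(8\Delta^2)^{-|X|}$. Then $\sum_{X\ni v}z_X\le1/7$, and
$$z_X\prod_{X'\cap X\ne\emptyset}(1-z_{X'})\ge z_X(6/7)^{|X|}\ge\Pr(E_X).$$
This is the hypothesis of the general Lovász local lemma [1], so some coloring avoids every $E_X$.

The number $h_B(v)$ is at most the size of the component of $v$ in $G[\phi^{-1}(B)]$. For $c=20\Delta^4$, the left side of (1) is therefore at most
$$\sum_{X\ni v}c^{-|X|}Y_X\le\|\mu\|\sum_{m\ge1}(10\Delta^4/c)^m=\|\mu\|.\qquad∎$$

## 7 Upper Bounds on Packings

We now consider graphs represented by objects of arbitrary sizes, with few large objects near any one point.

**Definition 4.** Let $D$ be a positive integer. A *$D$-packing* of $G$ assigns to each vertex $v$ a nonempty subset $F_v$ of a metric space and a *size* $\rho_v>0$, such that:

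- **(P1)** $\operatorname{diam}F_v\le\rho_v$ for every vertex $v$, and $F_u\cap F_v\ne\emptyset$ for every edge $uv$.
- **(P2)** For every point $x$ and all $0<r\le R$, at most $(2R/r)^D$ vertices $v$ satisfy both $\rho_v\ge r$ and $\operatorname{dist}(x,F_v)\le R$.

**Theorem 2.** *For every $D$ there is a $c$ such that every graph with a $D$-packing is $c$-subcritical.*

The proof of Lemma 6 does not apply, because a large object can meet arbitrarily many small ones. We replace the local lemma by a minimization argument in which small objects count for less. A related use of vertex weights appears in work on majority colorings of digraphs [7].

### 7.1 Coloring by Minimization

Let $V$ be a finite set. Suppose that $\pi:V\to(0,\infty)$ and $a:V\times V\to[0,\infty)$ satisfy
$$\sum_{y\in V}a(u,y)\pi(y)\le\pi(u)\qquad\text{for all }u\in V.\tag{3}$$
The *weight* of a nonempty set $X\subseteq V$ is
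$$w(X)=\min\ \pi(v_1)\prod_{j=2}^{|X|}\max_{i<j}a(v_j,v_i),$$
where the minimum is over all orderings $v_1,\dots,v_{|X|}$ of $X$. Given weights $\mu$ on nonempty subsets of $[N]$ and a coloring $\phi$, write
$$g(X)=\sum_{B\supseteq\phi(X)}\mu(B)\left(\frac N{2|B|}\right)^{|X|}.$$

**Lemma 7.** *For all $N$ and $\mu$, there is a coloring $\phi:V\to[N]$ such that every $v\in V$ satisfies*
$$W(v):=\sum_{X\ni v}w(X)g(X)\le\pi(v)\|\mu\|.$$

*Proof.* Choose $\phi$ to minimize $\sum_{X\ne\emptyset}w(X)g(X)$. Recoloring $v$ uniformly at random changes only the terms with $v\in X$. The expected new value of $g(X)$ is $\frac12g(X\setminus\{v\})$, where $g(\emptyset)=\|\mu\|$. Minimality gives
$$2W(v)\le\pi(v)\|\mu\|+\sum_{\emptyset\ne Y\subseteq V\setminus\{v\}}w(Y\cup\{v\})\,g(Y).$$
Appending $v$ to an optimal ordering of $Y$ shows that $w(Y\cup\{v\})\le w(Y)\sum_{y\in Y}a(v,y)$. Hence
$$2W(v)\le\pi(v)\|\mu\|+\sum_ya(v,y)W(y).$$
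Apply this to a vertex at which $W(v)/\pi(v)$ attains its maximum $\theta$. By (3), we get $2\theta\le\|\mu\|+\theta$. ∎

### 7.2 Weights from a Packing

Fix a $D$-packing of $G$. Choose a point $x_v\in F_v$ for each vertex, and write $|uv|=\operatorname{dist}(x_u,x_v)$. The *level* of $v$ is $\ell(v)=\lceil\log_{10}\rho_v\rceil$. Order $V(G)$ so that vertices of higher level are larger.

Put $M=200^D$ and $K=2M+2$. By (P1), adjacent vertices of level at most $k$ satisfy $|uv|\le2\cdot10^k$. By (P2), for all points $x$ and integers $j\le k$,
$$\#\{y:\ \ell(y)\ge j,\ \operatorname{dist}(x,F_y)\le10^{k+1}\}\le M^{k-j+1}.\tag{4}$$

For each vertex $u$, define a digraph $\Gamma_u$ on the integers $k\ge\ell(u)$. It has two kinds of arcs:

- a *step* $k\to k+1$;
- a *jump* $k\to\ell(y)$, for each vertex $y$ with $\ell(y)>k$ and $\operatorname{dist}(x_u,F_y)\le10^{k+1}$.

Let $\delta(u,k)$ be the distance from $\ell(u)$ to $k$ in $\Gamma_u$. The jumps make it cheap to reach a nearby object, however much larger that object is. Define
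$$\pi(u)=K^{\ell(u)},\qquad a(u,y)=\frac1{4M}\sum_kK^{\ell(u)-k-\delta(u,k)},$$
where the sum is over all $k\ge\max\{\ell(u),\ell(y)\}$ with $|uy|\le10^{k+1}$.

**Lemma 8.** *These functions satisfy (3).*

*Proof.* By (4), the out-degrees in $\Gamma_u$ are at most $M+1=K/2$. Thus $\sum_{k\ge\ell(u)}K^{-\delta(u,k)}\le2$.

For fixed $k$, consider the vertices $y$ with $\ell(y)\le k$ and $|uy|\le10^{k+1}$. Again by (4), the sum of $\pi(y)$ over these vertices is at most $\sum_{j\le k}M^{k-j+1}K^j\le2MK^k$. Therefore
$$\sum_ya(u,y)\pi(y)\le\frac1{4M}\sum_{k\ge\ell(u)}K^{\ell(u)-k-\delta(u,k)}\cdot2MK^k\le\pi(u).\qquad∎$$

### 7.3 Covering the Ancestors

The ancestors of a vertex may be far apart, and then their weight is tiny. In that case the paths that connect them contain many smaller vertices. We add enough of these vertices to pay for the distances.

**Lemma 9.** *Let $v\in S\subseteq V(G)$. There is a set $X\subseteq S$ that contains all ancestors of $v$ in $S$ and satisfies*
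$$w(X)\ge\pi(v)\,(4MK^6)^{-|X|}.$$

*Proof.* Let $H$ be the component of $G[S]$ containing $v$. Diameters of vertex sets will be measured by $|\cdot|$. Let $k^*$ be the least integer such that all levels in $H$ are at most $k^*$ and $H$ has diameter at most $10^{k^*+1}$.

For $k\le k^*$, a *$k$-cluster* is a component of the subgraph of $H$ induced by the vertices of level at most $k$. Clusters with different values of $k$ are regarded as distinct. The *children* of a $k$-cluster are the $(k-1)$-clusters inside it. The clusters thus form a finite tree, whose root is the $k^*$-cluster $H$.

A vertex set is *$k$-separated* if its distinct members $u,u'$ satisfy $|uu'|>10^{k+1}$. For a $k$-cluster $C$, let $\sigma(C)$ be the largest size of a $k$-separated subset. Let $n(C)$ be its number of vertices of level exactly $k$. We call $C$

- *wide* if its diameter exceeds $2\cdot10^{k+1}$;
- *idle* if $n(C)=0$ and its diameter is at most $2\cdot10^k$.

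Wide clusters are not idle, and idle clusters have $\sigma(C)=1$.

**Claim 1.** *If $C$ is not idle, then $\sigma(C)\le n(C)+\frac12\sum\sigma(C')$, where the sum is over the wide children $C'$ of $C$.*

*Proof.* Let $C$ be a $k$-cluster and let $Y\subseteq C$ be $k$-separated.

First consider a wide child $C'$, whose diameter exceeds $2\cdot10^k$. From each $u\in Y\cap C'$, follow a path in $C'$ until it first reaches a vertex $u'$ with $|uu'|>10^k$. Then $|uu'|\le1.2\cdot10^k$. The vertices $u$ and $u'$, over all $u\in Y\cap C'$, are distinct and form a $(k-1)$-separated set. Hence $|Y\cap C'|\le\sigma(C')/2$.

If $n(C)=0$, then $C$ has just one child. That child is wide because $C$ is not idle, and we are done.

Otherwise, every child has a neighbor of level $k$ in $C$. Assign each child that is not wide to one such neighbor. A vertex of level $k$ is within distance $4\cdot10^k$ of every vertex in the children assigned to it. Together they therefore contain at most one member of $Y$. This accounts for the term $n(C)$. ⌟

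We now *select* clusters from the top down. The root is selected. A child of a selected cluster is selected if it is wide or contains $v$. Let $X$ consist of the vertices of level $k$ in the selected $k$-clusters, over all $k$.

Every cluster containing $v$ is selected. An ancestor $u$ of $v$ lies in the $\ell(u)$-cluster of $v$, so $X$ contains all the ancestors. Also, every cluster containing a vertex of $X$ is selected, and every selected idle cluster contains $v$.

Let $\Lambda$ be the sum of $\sigma(C)$ over the selected clusters that are not idle. Summing Claim 1 over these clusters gives $\Lambda\le|X|+\Lambda/2$, so
$$\Lambda\le2|X|.\tag{5}$$

It remains to bound $w(X)$. Fix any ordering $v_1,\dots,v_m$ of $X$, and put $k_1=k^*$. For $j\ge2$, let $k_j$ be the least $k\ge\ell(v_j)$ such that the $k$-cluster of $v_j$ contains some $v_i$ with $i<j$ and $|v_iv_j|\le10^{k+1}$. This exists and is at most $k^*$. By the definition of $a$,
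$$\max_{i<j}a(v_j,v_i)\ge\frac1{4M}K^{-(k_j-\ell(v_j))-\delta(v_j,k_j)}.\tag{6}$$

Say that $v_j$ *visits* its $k$-cluster for each $k$ with $\ell(v_j)\le k<k_j$. By the choice of the numbers $k_j$, the visitors of a $k$-cluster $C$ form a $k$-separated set. So $C$ has at most $\sigma(C)$ visitors.

Only selected clusters are visited. Hence there are at most $\Lambda$ visits to clusters that are not idle. Each visited idle cluster contains $v$ and has one visitor, and there are at most $k^*-\ell(v)$ such clusters. Therefore
$$\sum_{j=1}^m(k_j-\ell(v_j))\le\Lambda+k^*-\ell(v).\tag{7}$$

**Claim 2.** $\sum_{j=2}^m\delta(v_j,k_j)\le2\Lambda$.

*Proof.* Suppose that $v_j$, with $j\ge2$, visits an idle $k$-cluster $C$. Since $k<k^*$, the minimality of $k^*$ shows that $C$ is not all of $H$. Let $y$ be a neighbor of $C$ in $H\setminus C$ of least level, say $k'$. Then $k'>k$, and the cluster of $v_j$ has the same vertex set for each of $k,\dots,k'-1$.

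The cluster $C$ contains no $v_i$ with $i<j$, since its diameter is at most $2\cdot10^k$ and $k<k_j$. It follows that $k'\le k_j$. Moreover, $\operatorname{dist}(x_{v_j},F_y)\le3\cdot10^k$, so $k\to k'$ is a jump of $\Gamma_{v_j}$. The $k'$-cluster of $v_j$ contains $y$ and is not idle.

We can thus walk from $\ell(v_j)$ to $k_j$ in $\Gamma_{v_j}$ by taking a step when the current cluster is not idle, and this jump when it is. The first cluster is not idle, and every jump lands on a cluster that is not idle. So there are no more jumps than steps. Each step accounts for a different visit to a cluster that is not idle. Summing over $j$ proves the claim. ⌟

Finally, $\pi(v_1)=K^{k^*-(k_1-\ell(v_1))}$. Combining (6), (7), and Claim 2 gives
$$\pi(v_1)\prod_{j=2}^m\max_{i<j}a(v_j,v_i)\ge(4M)^{-m}K^{\ell(v)-3\Lambda}.$$
By (5), this is at least $\pi(v)(4MK^6)^{-m}$. The ordering was arbitrary, so the lemma follows. ∎

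*Proof of Theorem 2.* Let $c=8MK^6$. Given $N$ and $\mu$, take the coloring from Lemma 7, which applies by Lemma 8. Fix a vertex $v$. For each $B\ni\phi(v)$ with $|B|\le N/c$, let $X_B$ be the set given by Lemma 9 for $S=\phi^{-1}(B)$. Then $v\in X_B$, $\phi(X_B)\subseteq B$, and $h_B(v)\le|X_B|$. Hence
$$\left(\frac N{c|B|}\right)^{h_B(v)}\le\left(\frac N{c|B|}\right)^{|X_B|}\le\frac{w(X_B)}{\pi(v)}\left(\frac N{2|B|}\right)^{|X_B|}.$$
Multiply by $\mu(B)$ and sum over $B$. The result is at most $W(v)/\pi(v)\le\|\mu\|$, which is (1). ∎

## 8 Upper Bounds on Graphs Excluding a Topological Minor

We can now prove the main result.

**Theorem 3.** *For every $t$ there is a $c$ such that every graph with no $K_t$ topological minor is $c$-subcritical. Consequently, for all $p\ge1$ and $\varepsilon>0$, such a graph has a $(p,\varepsilon)$-relaxed coloring with $\lceil c(2ec)^{1/\varepsilon}p\rceil$ colors.*

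The missing ingredient is a packing of a nearly embeddable graph. We first allow a vertex to be represented by several objects.

**Lemma 10.** *Let $G'$ have a $D$-packing, and let $k\ge1$. Suppose that each vertex $v$ of $G$ is assigned a nonempty set $U_v\subseteq V(G')$ such that:*

- *$G'[U_v]$ is connected and has diameter at most $k$;*
- *each vertex of $G'$ lies in at most $k$ of the sets;*
- *for each edge $uv$ of $G$, the sets $U_u$ and $U_v$ intersect or are joined by an edge.*

*Then $G$ has a $D'$-packing, where $D'$ depends only on $D$ and $k$.*

*Proof.* Let $F_v=\bigcup_{u\in U_v}F_u$ and $\rho_v=(k+1)\max_{u\in U_v}\rho_u$. Then (P1) holds.

For (P2), suppose that $\rho_v\ge r$ and $\operatorname{dist}(x,F_v)\le R$. Put $r'=r/(k+1)$. In $G'[U_v]$, take a shortest path from a vertex whose object is within distance $R$ of $x$ to a vertex of size at least $r'$. The first vertex $u$ on this path with $\rho_u\ge r'$ satisfies $\operatorname{dist}(x,F_u)\le R+kr'\le2R$.

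There are therefore at most $k(4(k+1)R/r)^D$ choices for $v$. Since $2R/r\ge2$, this is at most $(2R/r)^{D'}$ for a suitable $D'$. ∎

**Lemma 11.** *For every $s\ge1$ there is a $D$ such that every $s$-nearly embeddable graph has a $D$-packing.*

*Proof.* We use the notation of Definition 1. All implied constants depend only on $s$.

Add two handles to the surface, so that its Euler characteristic is negative. Inside each $\Delta_i$, add a vertex $o_i$ adjacent to $z_{i,1},\dots,z_{i,n_i}$. Extend the embedded graph to a simplicial triangulation by adding vertices and edges, and apply Proposition 2. By the Gauss–Bonnet theorem the surface has area $O(1)$. In particular, every disk has radius $O(1)$.

Our objects, called *pieces*, are of two kinds.

- For $v\in V(G_0)$, take the disk $O_v$. Its size is twice its radius.
- For $v\in V(G_i)$ with $i\ge1$, let $V_{i,j},\dots,V_{i,j'}$ be the bags containing $v$. Take the arc of $\partial O_{o_i}$ that runs through the touching points with the disks of $z_{i,j},\dots,z_{i,j'}$. Extend it at both ends by a common positive amount, less than half of every gap between these touching points on $\partial O_{o_i}$. Its size is its length.

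Since bags have at most $s$ vertices, each point of $\partial O_{o_i}$ lies in at most $s$ of its arcs.

We show that the pieces form a packing of their intersection graph. Condition (P1) is clear. For (P2), let $0<r\le R$, and consider a piece of size at least $r$ containing a point $y$ within distance $R$ of $x$. We associate with it a region of area $\Omega(r^2)$ lying within distance $2r$ of $y$.

If the piece is a disk, use a subdisk of radius $r/2$ containing $y$.

Otherwise the piece is an arc of $\partial O_{o_i}$. Let $\varrho$ be the radius of $O_{o_i}$, and let $\tau=\min\{r,\varrho/2\}$. Choose a subarc of length $r$ containing $y$. Use the outermost segments of length $\tau$ on the radii that end in this subarc. Their union has area
$$\frac r{\sinh\varrho}\int_{\varrho-\tau}^{\varrho}\sinh\xi\,d\xi\ \ge\ r\tau\,\frac{\sinh(\varrho/2)}{\sinh\varrho}.$$
This is $\Omega(r^2)$, because $\varrho=O(1)$ and $r\le2\pi\sinh\varrho=O(\varrho)$.

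Apart from a set of area zero, each point lies in at most $s$ of these regions. All the regions lie in the ball of radius $3R$ about $x$. The area of this ball is at most $2\pi(\cosh3R-1)$, and it is also $O(1)$, so it is $O(R^2)$. Hence there are $O((R/r)^2)$ such pieces, which proves (P2).

Each vertex of $G$ owns either one piece or two intersecting pieces. Adjacent vertices own intersecting pieces, since they have touching disks or share a bag. Lemma 10 completes the proof. ∎

*Proof of Theorem 3.* Take the tree decomposition from Proposition 1. By Lemma 6, Lemma 11, and Theorem 2, there is a $c_0$ depending only on $t$ such that each torso becomes $c_0$-subcritical after the deletion of at most $s$ vertices. By Corollary 1, each torso is $(s+1)c_0$-subcritical. By Lemma 5, the whole graph is $(s+1)^2c_0$-subcritical. Lemma 1 gives the coloring. ∎

Theorem 2 also applies to classes that contain subdivisions of all cliques.

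**Corollary 2.** *For fixed $k$, $d$, and $\varepsilon>0$, the following graphs have $(p,\varepsilon)$-relaxed colorings with $O(p)$ colors:*

1. *graphs drawn in a fixed surface with at most $k$ crossings per edge;*
2. *intersection graphs of balls in $\mathbb R^d$ in which every point lies in at most $k$ balls.*

*Proof.* In the first case, replace the crossings by vertices. The resulting graph has a packing by Lemma 11. Apply Lemma 10, with $U_v$ consisting of $v$ and the crossings on its incident edges. In the second case, comparing volumes shows that the balls themselves form a packing. Theorem 2 and Lemma 1 finish both cases. ∎

## 9 Conclusion

On graphs excluding a topological minor, the tradeoff between colors and treedepth is abrupt. Requiring treedepth at most $q$ on $q$ colors forces a polynomial number of colors, whose degree grows with the excluded graph. Allowing treedepth $(1+\varepsilon)q$ makes a linear number sufficient.

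The most useful next step would be an efficient construction beyond bounded treewidth. Lemma 7 needs only a local minimum, but we have no polynomial bound on the time needed to reach one. Our constants are also large, and they grow exponentially with $1/\varepsilon$. We ask whether this dependence can be made polynomial. Finally, Lemma 4 leaves open whether every class of polynomial expansion has colorings with polynomially many colors in which any $p$ colors induce treedepth polynomial in $p$.
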